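\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Shock waves of the JMGT equation in $\R^N$]{Sharp stability threshold and decay rates for the planar shock waves of the Jordan--Moore--Gibson--Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

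\begin{document}

\begin{abstract}
We study the planar shock waves of the dissipative Jordan--Moore--Gibson--Thompson equation of nonlinear acoustics in $\R^N$, $N\geq 2$. There is one such wave for each speed $s$ between the equilibrium and the frozen speeds of sound, and we find an explicit critical speed $s_*$ inside this interval. For $s<s_*$ the wave is nonlinearly asymptotically stable under localized multidimensional perturbations, with no smallness assumption on its amplitude and no spectral hypothesis. The energy norm of the perturbation decays like $(1+t)^{-(N-1)/4}$, and at the optimal rate $(1+t)^{-N/4}$ after a displacement of the front. For $s>s_*$ the wave is nonlinearly unstable. The proof combines Lyapunov functionals with an exact treatment of the eigenvalue problem by means of Gamma functions.
\end{abstract}

\maketitle

\section{Introduction, shock profiles and well-posedness}

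A sound wave of high intensity does not keep its shape. Its compressed part travels faster than the rest, and the wave steepens until dissipation stops the process and a shock front appears. Such fronts are used in lithotripsy, and they are among the main phenomena that nonlinear acoustics has to describe. When the heat flux of the fluid obeys the Maxwell--Cattaneo law, the acoustic velocity potential $u$ is modelled by the Jordan--Moore--Gibson--Thompson equation (see \cite{J})
\begin{equation}\label{JMGT}
\tau u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=\partial_t\left(k u_t^2+\sigma|\nabla u|^2\right)\qquad\text{in }\R^N,\quad t>0.
\end{equation}
Here $\tau$ is the relaxation time and $\beta-\tau$ is the diffusivity of sound. Low frequencies travel at the equilibrium speed, normalized to $1$, and high frequencies at the frozen speed $c_\infty=\sqrt{\beta/\tau}$. We assume throughout that
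\[
0<\tau<\beta,\qquad k\geq0,\qquad\sigma\geq0,\qquad k+\sigma>0.
\]
This is the dissipative case, and it includes both the Kuznetsov nonlinearity ($\sigma=1$) and the Westervelt nonlinearity ($\sigma=0$).

In bounded domains, well-posedness and exponential decay were proved in \cite{KLM} for the linear equation and in \cite{KLP} for small solutions of the nonlinear one. The study of the Cauchy problem began with Pellicer and Said-Houari \cite{PS}. They linearized \eqref{JMGT} at $u=0$ and obtained the rate $(1+t)^{-N/4}$ for an energy norm and, for $N\geq3$, the rate $(1+t)^{1/2-N/4}$ for the solution. Chen and Ikehata \cite{CI} found the optimal bounds for the solution in all dimensions. Global small solutions of \eqref{JMGT} were constructed by Racke and Said-Houari \cite{RS} in $\R^3$, and Chen and Takeda \cite{CT} obtained their asymptotic profiles in $\R^N$. Large solutions may blow up, as shown in \cite{NW} for bounded domains. We refer to \cite{K} for a recent survey. All these global results concern small perturbations of the state of rest.

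Equation \eqref{JMGT} can be written as a hyperbolic system with relaxation. For shock profiles of such systems, and of viscous ones, nonlinear stability is known to follow from structural assumptions and a spectral hypothesis, the Evans function condition. See \cite{MZ} for $N=1$ and \cite{Z,GMWZ,Ng,KZ,Kw,SZ} for $N\geq2$. For systems this theory gives the $L^2$ rate $(1+t)^{-(N-1)/4}$, and Nguyen \cite{Ng} suggested that the sharp rate is $(1+t)^{-N/4}$. The spectral hypothesis was proved for classes of weak shocks in \cite{PZ,FS}. For strong shocks of gas dynamics it has been studied in one dimension in \cite{MN,Hu}, among others, and numerically in several dimensions in \cite{HLZ}. See also \cite{HX} for recent work on the Navier--Stokes--Fourier system in $\R^3$.

We are not aware of any multidimensional stability result for the shock waves of \eqref{JMGT}, even for weak ones. In this paper we decide their stability for every amplitude except one critical value.

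Let us describe these waves. Write $x=(x_1,y)$ with $y\in\R^{N-1}$, and $z=x_1-st$ with $s>0$. A planar wave advancing into a fluid at rest has the form $\bar u=s^{-1}\int_z^\infty P$, so that $\bar u_t=P(z)$ and $\nabla\bar u=-s^{-1}P(z)e_1$. Inserting it into \eqref{JMGT} and integrating once, we find
\[
dP'=-(s^2-1)P+(ks^2+\sigma)P^2,\qquad d=s(\beta-\tau s^2).
\]
A smooth bounded solution $P\not\equiv0$ with $P(+\infty)=0$ exists if and only if $1<s<c_\infty$. Up to a translation it is the Taylor shock profile, familiar in acoustics (see \cite{JNCW}),
\begin{equation}\label{profile}
P=p\,\theta,\qquad\theta(z)=\frac1{1+e^{\kappa z}},\qquad p=\frac{s^2-1}{ks^2+\sigma},\qquad\kappa=\frac{s^2-1}{d}.
\end{equation}
The function $u=\bar u+w$ solves \eqref{JMGT} if and only if
\begin{equation}\label{pert}
\partial_t\big(\tau w_{tt}+aw_t+b\,\partial_1w-\beta\Delta w-Q(w)\big)=\Delta w,
\end{equation}
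where $a=1-2kP(z)$, $b=2\sigma P(z)/s$ and $Q(w)=kw_t^2+\sigma|\nabla w|^2$. We prescribe
\begin{equation}\label{data}
(w,w_t,w_{tt})|_{t=0}=(w_0,w_1,w_2).
\end{equation}

Set $\gamma=a-\tau/\beta$, and let the subscripts $\pm$ denote limits as $z\to\pm\infty$. Then $\gamma\geq\gamma_-$ and $0\leq b\leq b_-$. The decisive condition is
\begin{equation}\label{cond}
b_-<c_\infty\gamma_-.
\end{equation}
This is Whitham's subcharacteristic condition \cite{Wh} for the state behind the shock. Its analogue for the state of rest is $\tau<\beta$. By \eqref{profile}, condition \eqref{cond} is equivalent to
\begin{equation}\label{cubic}
ks\big[(c_\infty^2+1)s^2-2c_\infty^2\big]+\sigma\big[2c_\infty s^2-(c_\infty^2-1)s-2c_\infty\big]<0.
\end{equation}
The left-hand side is convex for $s>0$, negative at $s=1$ and positive at $s=c_\infty$. We denote by $s_*$ its only zero in $(1,c_\infty)$, so that \eqref{cond} means $s<s_*$. For example, $s_*^2=2\beta/(\beta+\tau)$ if $\sigma=0$.

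We next check that \eqref{pert}--\eqref{data} is well posed. The time integral $W=\int_0^tw$ satisfies $LW=Q(w)+f$, where
\begin{gather*}
LW=\tau W_{ttt}+aW_{tt}+b\,\partial_1W_t-\Delta W-\beta\Delta W_t,\\
f=\big(\tau w_{tt}+aw_t+b\,\partial_1w-\beta\Delta w-Q(w)\big)\big|_{t=0}.
\end{gather*}
With the change of variables of \cite{KLM}, we have
\begin{equation}\label{Zform}
LW=\Box Z+XW_t,\qquad Z=W+\beta W_t,\quad\Box=c_\infty^{-2}\partial_t^2-\Delta,\quad X=\gamma\partial_t+b\,\partial_1.
\end{equation}
Thus $LW=F$ is a bounded perturbation of the wave equation for $Z$, coupled with $\beta W_t=Z-W$. It propagates with speed at most $c_\infty$, and it is well posed for $F\in L^1_{\rm loc}H^j$ and
\[
(W,W_t,W_{tt})\in\cH^j=H^{j+1}\times H^{j+1}\times H^j,\qquad j\geq0.
\]
We write $\|W\|_{\cH^j}$ for the norm of this triple and $\partial=(\partial_t,\nabla)$. Subtracting $(1-\Delta)^{-1}f$ from $W$ replaces $f$ by the smoother source $(1-\Delta)^{-1}f$. For an integer $m>N/2$ and data in $H^{m+1}\times H^m\times H^{m-1}$, the contraction principle in $\cH^m$ therefore gives a unique local solution of \eqref{pert}--\eqref{data}. The triple $(w,w_t,w_{tt})$ is continuous in the space of the data, and the solution continues as long as $\|\partial w\|_{H^m}$ stays bounded.

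Our main results are Theorems \ref{stable} and \ref{unstable}, which hold for all $N\geq2$. According to the first one, if $1<s<s_*$, then every localized perturbation of small size $\varepsilon$ gives a global solution, and
\[
\|\partial u(t)-\partial\bar u(t)\|_{H^m}\leq C\varepsilon(1+t)^{-(N-1)/4}.
\]
Moreover, for a displacement $\psi(t,y)$ of the front which tends to zero,
\[
\|u_t-P(z-\psi)\|_{L^2}+\|\nabla u+s^{-1}P(z-\psi)e_1\|_{L^2}\leq C\varepsilon(1+t)^{-N/4}.
\]
So the rate found in \cite{PS} for the linear equation at rest persists for the nonlinear equation near a strong shock, once the front is adjusted. According to the second theorem, the shock is nonlinearly unstable in the same norms if $s_*<s<c_\infty$. We do not treat the value $s=s_*$, nor the case $N=1$, in which a perturbation can shift the shock permanently.

For a strong shock the energy method leaves an error term, localized in the shock layer, that is not small. We control it through the resolvent. The key observation is that the coefficients of $L$ are affine functions of the logistic function $\theta$. After a Fourier transform in $z$, the eigenvalue problem becomes a first order difference equation which can be solved exactly, for all amplitudes and all transverse frequencies at once. The integration in time that leads to $L$ plays the role that the spatial antiderivative has in one dimension \cite{MN}.

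The paper is arranged as follows. Section \ref{sec:energy} contains the Lyapunov functionals. In Section \ref{sec:eigen} we exclude eigenvalues and estimate the resolvent in the low, middle and high frequency regions. The stability theorem is proved in Section \ref{sec:decay}, and the instability theorem in Section \ref{sec:inst}. Constants, including those implied by $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $\tau,\beta,k,\sigma,s,N$ and the Sobolev indices, unless we say otherwise.

\section{Energy method in the transverse Fourier space}\label{sec:energy}

In Sections \ref{sec:energy}--\ref{sec:decay} we assume \eqref{cond}. The coefficients of $L$ do not depend on $y$, so we take the Fourier transform in $y$. In this section and the next, the dual variable $\eta$ is fixed. Thus $\nabla=(\partial_1,i\eta)$, $\|\cdot\|$ is the norm of $L^2(\R)$, $\langle\cdot,\cdot\rangle$ is the real part of its scalar product, and Sobolev norms are formed with this $\nabla$. All constants are independent of $\eta$. We compute with smooth solutions, the general case following by density.

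For $j\geq1$ we define
\begin{gather*}
\cD_j(W)=\|W_{tt}\|_{H^j}+\|\nabla W_t\|_{H^j}+\|\nabla^2W\|_{H^{j-1}},\qquad\cE_j(W)=\|\partial W\|+\cD_j(W),\\
\cR(W)=\int_\R|\theta'(z)|\left(|\partial W|^2+|\partial W_t|^2\right)dx_1.
\end{gather*}
We write $\partial^2W$ for the collection of all second derivatives in $(t,x)$. Since $|\eta|\|\partial W\|\leq\|\partial^2W\|$,
\begin{equation}\label{rho}
\rho(\eta)\,\cE_j^2\lesssim\cD_j^2,\qquad\rho(\eta)=\frac{|\eta|^2}{1+|\eta|^2}.
\end{equation}

\begin{proposition}\label{Lyap}
For each $j\geq2$ there is a quadratic functional $\mathcal L\approx\cE_j^2$ such that every solution of $LW=0$ satisfies
\[
\frac{d}{dt}\mathcal L+c\,\cD_j^2\leq C\cR.
\]
\end{proposition}

We build $\mathcal L$ from three pieces. The first one gives a damping estimate of the kind used in \cite{MZ}.

\begin{lemma}\label{damping}
There are $c_1>0$ and a quadratic functional $\cG(W)\approx\|W\|_{\cH^0}^2$, with coefficients depending only on $z$, such that the solutions of $LW=F$ satisfy
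\begin{equation}\label{damp0}
\frac{d}{dt}\cG+c_1\cG\leq C\left(\|W\|^2+\|W_t\|^2+\|F\|^2\right).
\end{equation}
For $j\geq2$, the functional $\cG_j=\sum_{|\alpha|=j}\cG(\nabla^\alpha W)$ satisfies $\cG_j\lesssim\cD_j^2\lesssim\cG_j+\|\partial^2W\|^2$ and
\begin{equation}\label{dampj}
\frac{d}{dt}\cG_j+c\,\cD_j^2\leq C\left(\|\partial^2W\|^2+\|F\|_{H^j}^2\right).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Zform}, $\tau Z_{tt}-\beta\Delta Z+XZ=XW+\beta F$. We take the scalar product with $Z_t+\frac{\gamma_-}{2\tau}Z$ and integrate the term $\langle b\,\partial_1W,Z_t\rangle$ by parts in time. For
\[
\cG^0=\frac\tau2\|Z_t\|^2+\frac\beta2\|\nabla Z\|^2+\frac{\gamma_-}2\langle Z,Z_t\rangle-\langle b\,\partial_1W,Z\rangle
\]
this gives
\begin{multline*}
\frac{d}{dt}\cG^0+\Big\langle\Big(\gamma-\frac{\gamma_-}2\Big)Z_t,Z_t\Big\rangle+\langle b\,\partial_1Z,Z_t\rangle+\frac{c_\infty^2\gamma_-}2\|\nabla Z\|^2\\
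\leq C\|W\|_{\cH^0}\left(\|W\|+\|W_t\|+\|F\|\right),
\end{multline*}
because every other term contains a factor $Z$, $W_t$ or $F$. By \eqref{cond}, the quadratic form on the left is at least $c\|\partial Z\|^2$. From $\beta W_t=Z-W$ we also get
\[
\beta\frac{d}{dt}\|\nabla W\|^2+\|\nabla W\|^2\leq\|\nabla Z\|^2.
\]
Let $\cG=\cG^0+\epsilon_0\|\nabla W\|^2+K(\|W\|^2+\|Z\|^2)$, with $\epsilon_0$ small and then $K$ large. Then $\cG\approx\|W\|_{\cH^0}^2$, and \eqref{damp0} follows from Young's inequality.

Now apply \eqref{damp0} to $\nabla^\alpha W$ with $|\alpha|=j$. The terms $\nabla^\alpha W$, $\nabla^\alpha W_t$, $[\nabla^\alpha,a]W_{tt}$ and $[\nabla^\alpha,b]\partial_1W_t$ have norm at most $C\cD_{j-1}$. By interpolation, $\cD_{j-1}\leq\epsilon\cD_j+C_\epsilon\|\partial^2W\|$ for every $\epsilon>0$. This proves the statements about $\cG_j$.
\end{proof}

\begin{lemma}\label{energy}
The functional
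\[
E=\frac12\int_\R\Big(\gamma\big(c_\infty^{-2}|Z_t|^2+|\nabla Z|^2\big)+2c_\infty^{-2}b\Re\big(Z_t\overline{\partial_1Z}\big)+|XW|^2\Big)dx_1
\]
satisfies $E\geq c\|\partial Z\|^2$. If $LW=0$, then $\frac{d}{dt}E+\beta\|XW_t\|^2\leq C\cR$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{cond}. Take the scalar product of $\Box Z+XW_t=0$ with $XZ=XW+\beta XW_t$. If $\gamma$ and $b$ were constant, then $\langle\Box Z,XZ\rangle$ would be the time derivative of the part of $E$ containing $Z$, and $\langle XW_t,XW\rangle$ would be that of $\frac12\|XW\|^2$. Each additional term is the integral of a first derivative of $\gamma$ or $b$, which is $O(|\theta'|)$, times two first derivatives of $Z$ or $W$.
\end{proof}

\begin{lemma}\label{comp}
Let $\mathcal K=K_1\|\Box W\|^2-\langle\nabla W,\nabla W_t\rangle$ with $K_1$ large. If $LW=0$, then
\[
\frac{d}{dt}\mathcal K+c\|\partial^2W\|^2\leq C\|XW_t\|^2.
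\]
\end{lemma}

\begin{proof}
The equation reads $(1+\beta\partial_t)\Box W=-XW_t$, so
\begin{equation}\label{boxW}
\beta\frac{d}{dt}\|\Box W\|^2+\|\Box W\|^2\leq\|XW_t\|^2.
\end{equation}
An integration by parts gives
\[
-\frac{d}{dt}\langle\nabla W,\nabla W_t\rangle+\|\nabla W_t\|^2-c_\infty^{-2}\|W_{tt}\|^2=-\langle\Box W,W_{tt}\rangle.
\]
By the definition of $X$, we have $\gamma_-\|W_{tt}\|\leq b_-\|\nabla W_t\|+\|XW_t\|$, where $b_-/\gamma_-<c_\infty$. Also $\|\nabla^2W\|=\|\Delta W\|\leq\|\Box W\|+\|W_{tt}\|$. Hence
\[
-\frac{d}{dt}\langle\nabla W,\nabla W_t\rangle+c\|\partial^2W\|^2\leq C\left(\|\Box W\|^2+\|XW_t\|^2\right),
\]
and we add a large multiple of \eqref{boxW}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Lyap}]
Let $\mathcal L=K_0E+\mathcal K+\epsilon_1(\cG_j+\|W_{tt}\|^2)$. The equation gives $\|W_{ttt}\|\lesssim\cD_j$, and so $\frac{d}{dt}\|W_{tt}\|^2\lesssim\|\partial^2W\|\cD_j$. The three lemmas yield the differential inequality if $\epsilon_1$ is small and $K_0$ is large.

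Clearly $\mathcal L\lesssim\cE_j^2$. Since $-\langle\nabla W,\nabla W_t\rangle=\beta\|\nabla W_t\|^2-\langle\nabla Z,\nabla W_t\rangle$, for large $K_0$ we also have
\[
\mathcal L\gtrsim\|\partial Z\|^2+\|\partial W_t\|^2+\|\Box W\|^2+\cG_j\gtrsim\cE_j^2.\qedhere
\]
\end{proof}

\section{Eigenvalues and resolvent estimates}\label{sec:eigen}

The purpose of this section is to bound the time integral of $\cR$. As in \cite{KK,GMWZ}, we use the Laplace transform and Plancherel's theorem in time. We have $L(e^{\lambda t}\phi(z))=e^{\lambda t}\hat L\phi$, where, with $D=\lambda-s\partial_z$,
\[
\hat L=\tau D^3+aD^2+bD\partial_z-(1+\beta D)(\partial_z^2-|\eta|^2).
\]
As $a$ and $b$ are affine in $\theta$,
\begin{equation}\label{convex}
\hat L=\theta\,q_-(\partial_z)+(1-\theta)\,q_+(\partial_z),
\end{equation}
where $q_\pm(\nu)$ are the cubic polynomials obtained by replacing $(a,b,\partial_z)$ with $(a_\pm,b_\pm,\nu)$. Both have leading coefficient $d$. Put $r=|\lambda|+|\eta|$. By \eqref{profile}, $as^2-bs-1=d\kappa(1-2\theta)$. Therefore, for $r\leq1$,
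\begin{equation}\label{Lsmall}
\hat L=d\big(\partial_z^3+\kappa(1-2\theta)\partial_z^2\big)+O(r)\partial_z^2+O(r)\partial_z+O(r^2).
\end{equation}
Let $c_0>0$ be a sufficiently small constant, and set
\[
\varpi=c_0\rho(\eta),\qquad\Omega=\{(\lambda,\eta)\neq(0,0):\ \Re\lambda\geq-2\varpi\}.
\]

\begin{lemma}\label{roots}
In $\Omega$, the roots $\alpha_j$ of $q_+$ and $\mu_j$ of $q_-$ can be labelled so that
\[
\Re\alpha_0<0,\quad\Re\mu_0<0,\qquad\Re\alpha_j>0,\quad\Re\mu_j>0\quad(j=1,2).
\]
For fixed $\eta$ and $\lambda\to+\infty$, the roots of either polynomial, divided by $\lambda$, tend to $1/(s-c_\infty)$, $1/s$ and $1/(s+c_\infty)$.
\end{lemma}

\begin{proof}
Replace $(a,b)$ by the constants $(a_\pm,b_\pm)$. The computations of Section \ref{sec:energy} then hold with $\cR=0$, and they apply to each Fourier mode $\xi=(\xi_1,\eta)$ separately, with $\rho(\xi)$ in \eqref{rho}. Hence, for some $c_2>0$, a solution $e^{\lambda't+i\xi\cdot x}$ with $\xi\neq0$ has $\Re\lambda'\leq-c_2\rho(\xi)$. If $\xi=0$, then $\lambda'=0$ or $\lambda'=-a_\pm/\tau<0$.

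An imaginary root $i\xi_1$ of $q_\pm$ gives such a solution with $\lambda'=\lambda-is\xi_1$. For $2c_0<c_2$ there are thus no imaginary roots in $\Omega$. Finally, $\lambda^{-3}q_\pm(\lambda\nu)$ tends to $(1-s\nu)(\tau(1-s\nu)^2-\beta\nu^2)$. This gives the limits, and also the count of the roots, since $\Omega$ is connected.
\end{proof}

The next proposition is the central step. In the variable $-e^{-\kappa z}$, the equation $\hat L\phi=0$ is a generalized hypergeometric equation. We treat it by the classical method of Mellin and Barnes. Second order equations with a logistic layer were solved by hypergeometric functions already by Epstein \cite{Ep}.

\begin{proposition}[Absence of eigenvalues]\label{noeig}
For every $(\lambda,\eta)\in\Omega$, the operator $\hat L:H^3(\R)\to L^2(\R)$ is invertible.
\end{proposition}

\begin{proof}
We use the following standard result \cite{Pa}. If the matrix of a first order linear system on $\R$ has limits at $\pm\infty$ with no imaginary eigenvalues and equally many stable ones, then the system defines a Fredholm operator of index zero, whose kernel consists of exponentially decaying functions. By Lemma \ref{roots}, it suffices to show that $\hat L\phi=0$ implies $\phi=0$ when $\phi$ and its derivatives decay exponentially.

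Since $\theta/(1-\theta)=e^{-\kappa z}$, formula \eqref{convex} gives
\[
e^{-\kappa z}q_-(\partial_z)\phi=-q_+(\partial_z)\phi.
\]
In particular, both $q_-(\partial_z)\phi$ and $e^{-\kappa z}q_-(\partial_z)\phi$ are integrable. Hence
\[
\Phi(\nu)=\int_\R e^{-\nu z}q_-(\partial_z)\phi\,dz
\]
is bounded and continuous in the strip $0\leq\Re\nu\leq\kappa$, and holomorphic inside. For $\nu\in i\R$, let $\tilde\phi(\nu)=\int e^{-\nu z}\phi\,dz$. Then $\Phi(\nu)=q_-(\nu)\tilde\phi(\nu)$ and $\Phi(\nu+\kappa)=-q_+(\nu)\tilde\phi(\nu)$, so
\[
\Phi(\nu+\kappa)=-\frac{q_+(\nu)}{q_-(\nu)}\,\Phi(\nu),\qquad\nu\in i\R.
\]
Define
\[
\Pi(\nu)=\frac{\Gamma\big(\frac{\nu-\alpha_0}\kappa\big)}{\Gamma\big(\frac{\nu-\mu_0}\kappa\big)}\prod_{j=1}^2\frac{\Gamma\big(1+\frac{\mu_j-\nu}\kappa\big)}{\Gamma\big(1+\frac{\alpha_j-\nu}\kappa\big)}.
\]
By Lemma \ref{roots}, all six arguments have positive real part in the closed strip. Thus $\Pi$ has neither zeros nor poles there, and by Stirling's formula $1/\Pi$ grows at most polynomially. The identity $\Gamma(x+1)=x\Gamma(x)$ gives $\Pi(\nu+\kappa)=\Pi(\nu)q_+(\nu)/q_-(\nu)$.

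The quotient $\Psi=\Phi/\Pi$ therefore satisfies $\Psi(\nu+\kappa)=-\Psi(\nu)$ on $i\R$. By Morera's theorem it extends to an antiperiodic entire function of polynomial growth. Such a function is an antiperiodic polynomial, so it vanishes. Hence $\tilde\phi=0$.
\end{proof}

We now estimate the inverse of $\hat L$. Put $n(\phi)=\|\phi\|_{H^1}+\|D\phi\|_{H^1}+\|D^2\phi\|$.

\begin{proposition}[Middle and high frequencies]\label{high}
For each $r_0>0$ there is $C(r_0)$ such that $n(\phi)\leq C(r_0)\|\hat L\phi\|$ for all $\phi\in H^3$ and all $(\lambda,\eta)\in\Omega$ with $r\geq r_0$.
\end{proposition}

\begin{proof}
For $W=e^{\lambda t}\phi(z)$ we have $\frac{d}{dt}\cG=2\Re\lambda\,\cG$. If $8c_0\leq c_1$, then \eqref{damp0} gives
\[
n(\phi)\lesssim\|\phi\|+\|D\phi\|+\|\hat L\phi\|.
\]
Since $\lambda=D+s\partial_z$, we have $r(\|\phi\|+\|D\phi\|)\lesssim n(\phi)$. This proves the claim for $r\geq r_1$ with $r_1$ large. On the compact set $\Omega\cap\{r_0\leq r\leq r_1\}$, the inverse of $\hat L$ is continuous by Proposition \ref{noeig}, and hence bounded.
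\end{proof}

For low frequencies we need an elementary fact. We have $\theta''+\kappa(1-2\theta)\theta'=0$, and $\theta'(z)/\theta'(z')\leq4e^{-\kappa|z-z'|}$ for $z'$ between $0$ and $z$. Consequently, if $h'+\kappa(1-2\theta)h=G$, then
\begin{equation}\label{ode}
\Big|h(z)-\frac{h(0)}{\theta'(0)}\theta'(z)\Big|\leq4\,\Big|\int_0^ze^{-\kappa|z-z'|}|G(z')|\,dz'\Big|.
\end{equation}
For $F\in L^2(\R)$ we define
\[
J_\lambda(F)=\|F\|+\Big|\int_{-\infty}^0e^{-\mu_0z}F\,dz\Big|+\sum_{j=1}^2\Big|\int_0^\infty e^{-\alpha_jz}F\,dz\Big|.
\]

\begin{proposition}[Low frequencies]\label{low}
There is $r_0>0$ such that, if $\eta\neq0$, $\Re\lambda=-\varpi$, $r\leq r_0$, and $\phi\in H^3$ solves $\hat L\phi=F$, then
\[
M:=\sup_{z\in\R}e^{-\kappa|z|/4}\big(r|\phi|+|\phi'|+|\phi''|\big)\lesssim J_\lambda(F).
\]
\end{proposition}

\begin{proof}
We begin with the roots. By \eqref{Lsmall},
\[
q_\pm(\nu)=d\nu^2(\nu\pm\kappa)+O(r)\nu^2+O(r)\nu+O(r^2).
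\]
So $\alpha_0=-\kappa+O(r)$ and, after relabelling, $\mu_2=\kappa+O(r)$, while the other four roots are $O(r)$. For $\nu=O(r)$,
\[
q_+(\nu)=(s^2-1)\nu^2-2s\lambda\nu+\lambda^2+|\eta|^2+O(r^3).
\]
The discriminant of the quadratic part is $4(\lambda^2-(s^2-1)|\eta|^2)$. Its modulus is at least $4(|\Im\lambda|^2+(s^2-1)|\eta|^2-\varpi^2)\gtrsim r^2$. By Rouch\'e's theorem,
\begin{equation}\label{gap}
|\alpha_1-\alpha_2|\gtrsim r.
\end{equation}

Next we describe $\phi$ in the shock layer. By \eqref{Lsmall}, we may apply \eqref{ode} to $h=\phi''$ with $|G|\lesssim|F|+rMe^{\kappa|z|/4}$. After an integration we obtain constants $B_\pm=O(M)$ such that
\begin{equation}\label{layer}
\begin{split}
\big|\phi''-(B_--B_+)\theta'\big|+\big|\phi'-B_-\theta-B_+(1-\theta)\big|&+r|\phi-\phi(0)|\\
&\lesssim(\|F\|+rM)e^{\kappa|z|/4}.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{Mbound}
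M\lesssim|B_+|+|B_-|+r|\phi(0)|+\|F\|+rM.
\end{equation}

The decay of $\phi$ at infinity gives three relations between $B_+$, $B_-$ and $\phi(0)$. For $\ell\geq1$, let $\mathcal O$ stand for any quantity bounded by
\[
C_\ell\big(J_\lambda(F)+rM\big)+Ce^{-3\kappa\ell/4}M,
\]
with $C$ independent of $\ell$. By \eqref{convex}, we have $q_\pm(\partial_z)\phi=F+O(Me^{-3\kappa|z|/4})$ for $\pm z\geq0$. Since $\Re\alpha_1>0>\Re\mu_0$, it follows that
\begin{align*}
(\partial_z-\alpha_0)(\partial_z-\alpha_2)\phi(\ell)&=-\frac1d\int_\ell^\infty e^{-\alpha_1(z-\ell)}q_+(\partial_z)\phi\,dz=\mathcal O,\\
(\partial_z-\mu_1)(\partial_z-\mu_2)\phi(-\ell)&=\frac1d\int_{-\infty}^{-\ell}e^{-\mu_0(z+\ell)}q_-(\partial_z)\phi\,dz=\mathcal O.
\end{align*}
The first line also holds with $\alpha_1$ and $\alpha_2$ exchanged. We evaluate the left-hand sides by \eqref{layer} and the expansions of the roots, and find
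\[
B_+-\alpha_2\phi(0)=\mathcal O,\qquad B_+-\alpha_1\phi(0)=\mathcal O,\qquad B_--\mu_1\phi(0)=\mathcal O.
\]
By \eqref{gap}, $r\phi(0)=\mathcal O$, and then $B_\pm=\mathcal O$. Now \eqref{Mbound} gives $M=\mathcal O$. As $M$ is finite, we conclude by choosing first $\ell$ large and then $r_0$ small.
\end{proof}

The integrals in $J_\lambda(F)$ are not bounded by $\|F\|$ uniformly in $\lambda$, but they are in the mean. The next lemma is a multivalued form of the bound for composition operators on the half-plane \cite{EJ}.

\begin{lemma}\label{trace}
For $\eta\neq0$ we have $\displaystyle\int_{-r_0}^{r_0}J_{-\varpi+i\omega}(F)^2\,d\omega\lesssim\|F\|^2$.
\end{lemma}

\begin{proof}
The function $\tilde F(\alpha)=\int_0^\infty e^{-\alpha z}F\,dz$ belongs to the Hardy space of the half-plane $\Re\alpha>0$. Let $h$ be the Poisson integral of the boundary values of $|\tilde F|^2$. Then
\[
|\tilde F(\alpha)|^2\leq h(\alpha)\leq\frac{2\|F\|^2}{\Re\alpha}.
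\]
The function $h^*(\lambda)=h(\alpha_1)+h(\alpha_2)$ is nonnegative and harmonic in $\Re\lambda>-2\varpi$. Indeed, $h$ is the real part of a holomorphic function, and the sum of the values of that function at $\alpha_1$ and $\alpha_2$ is holomorphic in $\lambda$ by the residue formula. By Lemma \ref{roots},
\[
\limsup_{\lambda\to+\infty}\lambda h^*(\lambda)\leq2(2s+c_\infty)\|F\|^2.
\]
By the Herglotz representation, $h^*$ is then the Poisson integral of a measure of mass at most $2\pi(2s+c_\infty)\|F\|^2$. Its integral over the line $\Re\lambda=-\varpi$ equals that mass. The term containing $\mu_0$ is treated in the same way, using $F(-z)$ and $-\mu_0$.
\end{proof}

From now on, $\zeta$ is a smooth function with $\zeta=0$ on $(-\infty,1/8]$ and $\zeta=1$ on $[1/4,\infty)$.

\begin{proposition}[Local energy decay]\label{local}
If $\eta\neq0$ and $LW=0$, then
\[
\int_0^\infty e^{2\varpi t}\cR(W)\,dt\lesssim\|W(0)\|_{\cH^1}^2.
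\]
\end{proposition}

\begin{proof}
By well-posedness, $\|W(t)\|_{\cH^1}\lesssim\|W(0)\|_{\cH^1}$ for $t\leq1$. So it is enough to consider $\zeta(t)W$. The source $F=L(\zeta W)$ is supported in $0\leq t\leq1$, and $\|F(t)\|\lesssim\|W(0)\|_{\cH^1}$.

Let $\phi_\lambda$ and $F_\lambda$ be the Laplace transforms in $t$ of $\zeta W$ and $F$ at fixed $z$. For large $\Re\lambda$ we have $\phi_\lambda=\hat L^{-1}F_\lambda$. By Propositions \ref{noeig} and \ref{high}, this formula extends $\phi_\lambda$ holomorphically to $\Re\lambda>-2\varpi$, with $n(\phi_\lambda)\leq C(|\eta|)\|F_\lambda\|$. The theorems of Paley--Wiener and Plancherel then give, with $\lambda=-\varpi+i\omega$,
\[
\int_0^\infty e^{2\varpi t}\cR(\zeta W)\,dt=\frac1{2\pi}\iint|\theta'|\left(|(D,\nabla)\phi_\lambda|^2+|(D,\nabla)D\phi_\lambda|^2\right)dz\,d\omega.
\]
Where $r\geq r_0$, the integral in $z$ is at most $C\|F_\lambda\|^2$ by Proposition \ref{high}, and we use Plancherel's theorem again. Where $r<r_0$, it is at most $CJ_\lambda(F_\lambda)^2$ by Proposition \ref{low}. Since $J_\lambda(F_\lambda)\lesssim\int_0^1J_\lambda(F(t))\,dt$, Lemma \ref{trace} completes the proof.
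\end{proof}

\section{Decay estimates and nonlinear stability}\label{sec:decay}

In this section norms are taken over $\R^N$, and a superscript $\eta$ marks a quantity computed at a fixed transverse frequency. We measure the data by
\[
\|h\|_{\cX^j}=\|h\|_{L^1}+\|h\|_{H^j}+\int_{\R^{N-1}}\|h(\cdot,y)\|_{H^j(\R)}\,dy,
\]
and we set $\Lambda(t)=(1+t)^{1/2-N/4}$ if $N\geq3$ and $\Lambda(t)=\sqrt{\log(2+t)}$ if $N=2$.

\begin{theorem}[Stability]\label{stable}
Let $N\geq2$, $1<s<s_*$, and let $m>N/2+2$ be an integer. There are $\varepsilon_*,C>0$ such that, if
\begin{equation}\label{size}
\varepsilon:=\|w_0\|_{\cX^{m+1}}+\|w_1\|_{\cX^m}+\|w_2\|_{\cX^{m-1}}
\end{equation}
is at most $\varepsilon_*$, then the solution of \eqref{pert}--\eqref{data} is global. With $u=\bar u+w$ and $\psi(t,y)=-w_t(t,st,y)/P'(0)$, we have for all $t\geq0$
\begin{align}
\|w(t)\|_{L^2}&\leq C\varepsilon\Lambda(t),\label{r1}\\
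\|\partial w(t)\|_{H^m}+\|\psi(t)\|_{L^2(\R^{N-1})}&\leq C\varepsilon(1+t)^{-(N-1)/4},\label{r2}\\
\|u_t-P(z-\psi)\|_{L^2}+\|\nabla u+s^{-1}P(z-\psi)e_1\|_{L^2}&\leq C\varepsilon(1+t)^{-N/4}.\label{r3}
\end{align}
\end{theorem}

\begin{remark}
The rates in \eqref{r1} and \eqref{r3} cannot be improved uniformly in the data. Indeed, the norm \eqref{size} is translation invariant. If we move compactly supported data to $x_1=+\infty$ and then send their amplitude to zero, these estimates become $\|w\|_{L^2}\lesssim\Lambda(t)$ and $\|\partial w\|_{L^2}\lesssim(1+t)^{-N/4}$ for the linear equation at rest. Both rates are attained there when $\int(w_1+\tau w_2)\,dx\neq0$; see \cite{CI,CT}. We do not claim that \eqref{r2} is optimal.
\end{remark}

We start with the linear estimate. For an interval $I$, let
\[
\tn{W}_{j,I}=\sup_I\cE_j(W)+\|\cD_j(W)\|_{L^2(I)}.
\]

\begin{proposition}\label{linear}
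Let $j\in\{2,m\}$ and $LW=F$. For $\eta\neq0$ and $0\leq T_1\leq T$,
\begin{equation}\label{lin1}
\tn{W}^\eta_{j,[T_1,T]}\lesssim e^{-\varpi T_1}\|W(0)\|^\eta_{\cH^j}+\int_0^Te^{-\varpi(T_1-t)_+}\|F(t)\|^\eta_{H^j}\,dt.
\end{equation}
In particular, if $W$ has zero initial data,
\begin{equation}\label{lin2}
\tn{W}_{j,[0,T]}\lesssim\int_0^T\|F(t)\|_{H^j}\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Let first $F=0$. By \eqref{rho}, for small $c_0$ the inequality of Proposition \ref{Lyap} implies
\[
\frac{d}{dt}\big(e^{2\varpi t}\mathcal L\big)+\frac c2\,e^{2\varpi t}\cD_j^2\leq Ce^{2\varpi t}\cR
\]
at each frequency $\eta$. We integrate in time and use Proposition \ref{local}. The equation is autonomous in the variables $(t,z,y)$, so \eqref{lin1} follows from Duhamel's formula. Taking the $L^2$ norm in $\eta$ gives \eqref{lin2}.
\end{proof}

Let $Y$ denote any of the derivatives $Y_0=\partial_t+s\partial_1$, $\partial_2,\dots,\partial_N$. They are tangent to the front and commute with $L$, $a$ and $b$. The next lemma shows that they control $W_{tt}$ up to a multiple of $\theta'$.

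\begin{lemma}\label{front}
Let $LW=F$ and fix $t$ and $\eta$. Put
\[
A=\frac{W_{tt}|_{z=0}}{\theta'(0)},\qquad\cB=\sum_Y\cE_2^\eta(YW)+\|F\|^\eta.
\]
Then $\|W_{tt}-A\theta'\|^\eta\lesssim\cB$ and $|A|^2\lesssim\cB\,(\cB+\|W_t\|^\eta)$.
\end{lemma}

\begin{proof}
Substituting $\partial_t=Y_0-s\partial_1$, we see as in \eqref{Lsmall} that $L$ equals $d(\partial_1^3+\kappa(1-2\theta)\partial_1^2)$ plus terms $\partial Y$ and $\partial^2Y$ with bounded coefficients. Also, $W_{tt}-s^2\partial_1^2W=(\partial_t-s\partial_1)Y_0W$ has $H^1$ norm $O(\cB)$. So \eqref{ode} applies to $h=W_{tt}$ with $\|G\|^\eta\lesssim\cB$, and this proves the first bound.

It follows that $s\partial_1W_t=Y_0W_t-W_{tt}$ equals $-A\theta'$ up to $O(\cB)$ in $L^2$. Integrating against $(1-|z|/\ell)_+$, we get
\[
|A|\lesssim\ell^{-1/2}\|W_t\|^\eta+\ell^{1/2}\cB\qquad\text{for all }\ell\geq1.
\]
Optimizing in $\ell$ gives the second bound.
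\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Note that $m\geq4$. Let $\|h\|_{j,*}=\|h\|_{H^j}+\sup_{|\eta|\leq1}\|h\|^\eta_{H^j}$. Then $\|h\|_{j,*}\lesssim\|h\|_{\cX^j}$. Since $H^m(\R)$ and $H^m(\R^N)$ are algebras,
\begin{equation}\label{Qstar}
\|Q(w)\|_{m,*}\lesssim\|\partial w\|_{H^m}^2.
\end{equation}

\emph{Step 1: removal of the stationary source.} The definition of $f$ gives $\|f\|_{m-1,*}\lesssim\varepsilon$. Writing $b\,\partial_1w_0=\partial_1(bw_0)-b'w_0$, we also see that the Fourier transform of $f$ in $\R^N$ satisfies $|\hat f(\xi)|\lesssim\varepsilon$ for $|\xi|\leq1$. Define
\[
\hat V(t,\xi)=|\xi|^{-2}\zeta\big((1+t)|\xi|\big)\hat f(\xi),\qquad W=\int_0^tw\,dt'-V.
\]
Then $w=W_t+V_t$ and $LW=Q(w)+g$, where $g=f-LV=g_0+ag_1+bg_2$ and
\[
\hat g_0=\big(1-\zeta-\beta|\xi|\zeta'-\tau|\xi|\zeta'''\big)\hat f,\qquad\hat g_1=-\zeta''\hat f,\qquad\hat g_2=-\frac{i\xi_1}{|\xi|}\zeta'\hat f.
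\]
Here $\zeta$ and its derivatives are evaluated at $(1+t)|\xi|$. The functions $\hat g_i$ are $O(\varepsilon)$ and vanish for $|\xi|\geq(1+t)^{-1}$, while $\hat V_t$ is supported where $|\xi|\approx(1+t)^{-1}$. Hence
\begin{gather}
\|g\|^\eta_{H^m}+(1+t)\|Yg\|^\eta_{H^m}\lesssim\varepsilon(1+t)^{-1/2}\,\mathbf 1_{\{|\eta|\leq1/(1+t)\}},\label{gbound}\\
\|\partial^iV_t\|_{H^m}\lesssim\varepsilon(1+t)^{1-i-N/2},\qquad i=0,1,2.\label{Vbound}
\end{gather}
Moreover, $\|W\|_{m+1,*}+\|W_t\|_{m+1,*}+\|W_{tt}\|_{m,*}\lesssim\varepsilon$ at $t=0$.

\emph{Step 2: the nonlinear term.} For $T_0$ in the interval of existence, let
\[
\mathcal N(T_0)=\sup_{T\leq T_0}\Big(\Lambda(T)^{-1}\tn{W}_{m,[T/2,T]}+(1+T)^{N/4}\sum_Y\tn{YW}_{2,[T/2,T]}\Big).
\]
This is a continuous function. For small $\varepsilon$ the solution exists on $[0,1]$ with $\|W\|_{\cH^m}\lesssim\varepsilon$. So $\mathcal N(1)\lesssim\varepsilon$, and \eqref{r1}--\eqref{r3} hold for $t\leq1$.

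Put $\delta=\varepsilon+\mathcal N(T_0)$, and let $T\leq T_0$ and $I=[T/2,T]$. By \eqref{Vbound},
\[
\|\partial w\|_{L^2(I;H^m)}\lesssim\delta\Lambda(T),\qquad\|Y\partial w\|_{L^2(I;H^2)}\lesssim\delta(1+T)^{-N/4}.
\]
Fix $\vartheta\in(0,1/2)$ with $m(1-\vartheta)>N/2+2$. As $N\geq2$, the function $(1+|\xi|)^{4-2m(1-\vartheta)}|\eta|^{-2\vartheta}$ is integrable on $\R^N$. H\"older's inequality in the Fourier space then gives
\begin{equation}\label{interp}
\|h\|_{W^{2,\infty}}\lesssim\|h\|_{H^m}^{1-\vartheta}\|\nabla_yh\|_{L^2}^\vartheta.
\end{equation}
Therefore $\|\partial w\|_{L^2(I;W^{2,\infty})}\lesssim\delta(1+T)^{-\vartheta/4}$. We combine this with the product estimates
\[
\|Q(w)\|_{H^m}\lesssim\|\partial w\|_{L^\infty}\|\partial w\|_{H^m},\qquad\|YQ(w)\|_{H^2}\lesssim\|\partial w\|_{W^{2,\infty}}\|Y\partial w\|_{H^2},
\]
and obtain
\begin{equation}\label{Q1}
\int_I\|Q(w)\|_{H^m}\,dt\lesssim\delta^2(1+T)^{1/2-N/4},\qquad\int_I\|YQ(w)\|_{H^2}\,dt\lesssim\delta^2(1+T)^{-N/4}.
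\end{equation}
Integrating \eqref{Qstar} and summing over dyadic intervals, we also get
\begin{equation}\label{Q2}
\int_0^T\|Q(w)\|_{m,*}\,dt\lesssim\delta^2\log^2(2+T)\lesssim\delta^2(1+T)^{1/4}.
\end{equation}

\emph{Step 3: global existence.} Fix $T\in[1,T_0]$ and write $W=W^1+W^2+W^3$ on $[0,T]$, where $W^2$ and $W^3$ have zero data and
\[
LW^2=\zeta(t/\sqrt T)\,g,\qquad LW^3=\zeta(t/T)\,Q(w).
\]
These two functions vanish near $t=0$, so $YW^2$ and $YW^3$ have zero data as well.

The source of $W^1$ vanishes for $t\geq T/4$. By \eqref{gbound} and \eqref{Q2}, the time integral of its norm $\|\cdot\|_{m,*}$ is $O((\varepsilon+\delta^2)T^{1/4})$. We use \eqref{lin1} with $T_1=T/3$. The factor $e^{-\varpi T/12}$ has norm $O(T^{-(N-1)/4})$ in $L^2(|\eta|\leq1)$ and is at most $e^{-cT}$ for $|\eta|\geq1$. Hence
\[
\tn{W^1}_{m,[T/3,T]}\lesssim(\varepsilon+\delta^2)T^{1/2-N/4}.
\]

To estimate $YW^1$, take a cutoff $\chi(t)$ equal to $0$ for $t\leq T/3$ and to $1$ for $t\geq T/2$, with $\chi^{(i)}=O(T^{-i})$. Then
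\[
L(\chi YW^1)=\Big(\chi'\big(3\tau\partial_t^2+2a\partial_t+b\,\partial_1-\beta\Delta\big)+\chi''(3\tau\partial_t+a)+\tau\chi'''\Big)YW^1.
\]
We express $W^1_{ttt}$ by the equation $LW^1=0$. As $m\geq4$, the right-hand side has $H^2$ norm at most $C(T^{-1}\cD_m(W^1)+T^{-2}\cE_m(W^1))$. By \eqref{lin2} and the Cauchy--Schwarz inequality,
\[
\tn{YW^1}_{2,[T/2,T]}\lesssim T^{-1/2}\tn{W^1}_{m,[T/3,T]}.
\]

For $W^3$ and $YW^3$ we use \eqref{lin2}, together with \eqref{Q1} on three dyadic intervals. Altogether, for $i=1,3$,
\begin{equation}\label{W13}
\tn{W^i}_{m,[T/2,T]}+T^{1/2}\tn{YW^i}_{2,[T/2,T]}\lesssim(\varepsilon+\delta^2)T^{1/2-N/4}.
\end{equation}
Finally, by \eqref{lin1} and \eqref{gbound}, $W^2$ vanishes for $|\eta|>8/\sqrt T$, and for the other $\eta$
\begin{equation}\label{W2}
\tn{W^2}^\eta_{m,[0,T]}\lesssim\varepsilon\min\{T,|\eta|^{-1}\}^{1/2},\qquad\tn{YW^2}^\eta_{2,[0,T]}\lesssim\varepsilon T^{-1/4}.
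\end{equation}
The $L^2$ norms of these bounds over $|\eta|\leq8/\sqrt T$ are $O(\varepsilon\Lambda(T))$ and $O(\varepsilon T^{-N/4})$.

We have proved that $\mathcal N\leq C\varepsilon+C(\varepsilon+\mathcal N)^2$. For small $\varepsilon$, continuity gives $\mathcal N\lesssim\varepsilon$ on the whole interval of existence. Thus the solution is global, \eqref{r1} holds, and all the estimates above hold with $\delta\lesssim\varepsilon$.

\emph{Step 4: the front.} Let $T\geq1$. Since $Y_0$ is the time derivative at fixed $(z,y)$, estimate \eqref{Q1} implies
\begin{equation}\label{Q3}
\|Q(w)(T)\|_{H^2}\lesssim\frac1T\int_I\|Q(w)\|_{H^2}\,dt+\int_I\|Y_0Q(w)\|_{H^2}\,dt\lesssim\varepsilon^2T^{-N/4}.
\end{equation}
The same proof applies to $w_t^2$. By the trace theorem, $\|\psi^2(T)\|_{L^2}\lesssim\varepsilon^2T^{-N/4}$.

We apply Lemma \ref{front} at time $T$, separately to $W^1+W^3$ and to $W^2$. In both cases $\|\cB\|_{L^2_\eta}\lesssim\varepsilon T^{-N/4}$, by \eqref{gbound} and \eqref{W13}--\eqref{Q3}. For $W^1+W^3$, estimate \eqref{W13} and the Cauchy--Schwarz inequality give $\int|A|^2d\eta\lesssim\varepsilon^2T^{-(N-1)/2}$. For $W^2$, estimate \eqref{W2} gives
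\[
\int|A|^2\,d\eta\lesssim\varepsilon^2\int_{|\eta|\leq8/\sqrt T}T^{-1/4}\big(T^{-1/4}+|\eta|^{-1/2}\big)\,d\eta\lesssim\varepsilon^2T^{-(N-1)/2}.
\]
We add the two contributions and use \eqref{Vbound} for $V$. At time $T$ we obtain
\begin{equation}\label{psi}
\|\psi\|_{L^2}\lesssim\varepsilon T^{-(N-1)/4},\qquad\|w_t+\psi P'\|_{L^2}+\sum_Y\|Yw\|_{L^2}\lesssim\varepsilon T^{-N/4}.
\end{equation}
By Taylor's formula, $\|P(z-\psi)-P(z)+\psi P'(z)\|_{L^2}\lesssim\|\psi^2\|_{L^2}$. Also, $\nabla u+s^{-1}u_te_1=(s^{-1}Y_0w,\nabla_yw)$. This proves \eqref{r3}.

\emph{Step 5: higher derivatives.} By \eqref{psi} and \eqref{Vbound},
\[
\|\partial^2W\|_{L^2}\lesssim\|W_{tt}\|_{L^2}+\sum_Y\cE_2(YW)\lesssim\varepsilon(1+t)^{-(N-1)/4}.
\]
By \eqref{interp} and the bound on $\mathcal N$, we have $\|\partial w\|_{L^\infty}\lesssim\varepsilon$ for all $t$. Hence
\[
\|Q(w)+g\|_{H^m}\lesssim\varepsilon\cD_m(W)+\varepsilon(1+t)^{-N/2}.
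\]
We integrate \eqref{dampj} in $\eta$ and absorb the term $\varepsilon^2\cD_m^2$. This leaves
\[
\frac{d}{dt}\cG_m+c\,\cG_m\lesssim\varepsilon^2(1+t)^{-(N-1)/2}.
\]
Gronwall's lemma and $\cD_m^2\lesssim\cG_m+\|\partial^2W\|^2_{L^2}$ now give \eqref{r2}.
\end{proof}

\section{Instability above the critical speed}\label{sec:inst}

In this section we show that the range of speeds in Theorem \ref{stable} is sharp.

\begin{theorem}[Instability]\label{unstable}
Let $N$ and $m$ be as in Theorem \ref{stable}, and let $s_*<s<c_\infty$. There is $\delta_*>0$ with the following property. There exist compactly supported data of arbitrarily small size \eqref{size} whose solution satisfies $\|\partial w(t)\|_{H^m}\geq\delta_*$ at some time in its interval of existence.
\end{theorem}

\begin{proof}
We pass from linear to nonlinear growth in the spirit of \cite{SS}. Let $S(t)$ be the semigroup of $LW=0$ on $\cH^m$ in the variables $(z,y)$. Put $M(t)=\|S(t)\|$ and $\omega_0=\lim_{t\to\infty}t^{-1}\log M(t)$.

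First we show that $\omega_0>0$. For the constant coefficients $(a_-,b_-)$, the function $e^{\lambda t+i\xi_1x_1}$ is a solution if
\[
(1+\beta\lambda)(c_\infty^{-2}\lambda^2+\xi_1^2)+\lambda(\gamma_-\lambda+ib_-\xi_1)=0.
\]
Put $\lambda=-ic_\infty\xi_1+\lambda'$ and divide by $\xi_1^2$. As $\xi_1\to\infty$, the left-hand side tends to $-2\beta\lambda'+c_\infty(b_--c_\infty\gamma_-)$, locally uniformly in $\lambda'$. Since $b_->c_\infty\gamma_-$, there is a root with positive real part for large $\xi_1$. Hence the norm of the constant coefficient semigroup grows exponentially. This norm is at most $M(t)$, as we see by translating compactly supported data to $z=-\infty$ and using the finite speed of propagation.

Next we choose the data. Fix $\omega_1<\omega_0<\omega_2<2\omega_1$, so that $M(t)\lesssim e^{\omega_2t}$. The function $M(t)e^{-\omega_1t}$ is locally bounded and unbounded. Thus there are arbitrarily large $T$ such that
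\begin{equation}\label{record}
M(t)\leq2M(T)e^{-\omega_1(T-t)},\qquad0\leq t\leq T.
\end{equation}
Take a unit vector $U^*\in\cH^m$ with $\|S(T)U^*\|\geq M(T)/2$. Split it as $\sum_nU_n$ by a smooth partition of unity at scale $T$, so that $\sum_n\|U_n\|^2\lesssim1$. The supports of the functions $S(T)U_n$ have bounded overlap, and hence $M(T)^2\lesssim\sum_n\|S(T)U_n\|^2$. After normalizing a suitable $U_n$, we obtain a unit vector $U^0$, supported in a cube of side $CT$, with $\|S(T)U^0\|\geq c_3M(T)$. Here $c_3>0$ does not depend on $T$.

Let $U=(W,W_t,W_{tt})$, where $LW=Q(W_t)$ and $U(0)=\delta U^0/M(T)$ for a small fixed $\delta>0$. Then $w=W_t$ solves \eqref{pert} and has compactly supported data. By \eqref{record} with $t=0$, their size \eqref{size} is $O(T^{N/2}e^{-\omega_1T})$, which tends to zero.

By \eqref{record}, $\|S(t)U(0)\|\leq2\delta e^{-\omega_1(T-t)}$. As long as
\begin{equation}\label{boot}
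\|U(t)\|\leq3\delta e^{-\omega_1(T-t)},
\end{equation}
the Duhamel term is bounded by
\[
C\delta^2\int_0^te^{\omega_2(t-t')}e^{-2\omega_1(T-t')}\,dt'\lesssim\delta^2e^{-2\omega_1(T-t)}.
\]
For $\delta$ small and independent of $T$, the solution therefore exists and satisfies \eqref{boot} on $[0,T]$, and $\|U(T)\|\geq c_3\delta/2$.

Finally, let $K\in[1,T]$. We recover $w(T)$ and $W(T)$ by integrating in time from $T-K$, and use \eqref{boot} at that time. This gives
\[
\frac{c_3\delta}2\leq\|U(T)\|\leq CK\delta e^{-\omega_1K}+CK^2\sup_{t\leq T}\|\partial w(t)\|_{H^m}.
\]
Choosing $K$ large and independent of $T$, we obtain a lower bound for the supremum that does not depend on $T$.
\end{proof}

\end{document}
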